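\documentclass[aps,prb,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}
\newcommand{\dbl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{A lower bound on the surface magnetization exponent of the random transverse Ising model in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that attaching a layer of spins to a transverse Ising ferromagnet lowers the logarithm of its gap by at least a weighted sum of the squared magnetizations of the old surface. For the random model this gives $x_s\ge D-\psi$ in every dimension $D$, where $x_s$ is the exponent of the mean square surface magnetization and $\psi$ is the tunneling exponent. For free cubes in $D\ge2$ we also prove $\psi\le1$, and hence $x_s\ge D-1$. The proofs apply to the quantum Hamiltonian itself and involve no renormalization. The inequality is an equality in $D=1$. With the published values of $\psi$ it gives $x_s\ge1.52(2)$, $2.54(2)$ and $3.54(2)$ in $D=2$, $3$ and $4$, within about 5\% of the numerical estimates.
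\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intr}

The quantum phase transition of the random transverse Ising model (RTIM) is the standard example of an infinite disorder fixed point (IDFP). At such a point the gap $\epsilon$ of a sample of size $L$ obeys activated scaling, $\ln(1/\epsilon)\sim L^{\psi}$. For the chain, Fisher\cite{fisher} solved the strong disorder renormalization group\cite{im} (SDRG) and found $\psi=1/2$. In higher dimensions the SDRG has been iterated numerically\cite{motrunich00,2dRG,ddRG,pandey}. The estimates in current use\cite{ksj} are $\psi=0.48(2)$ in 2D and $0.46(2)$ in 3D, and the latter value was also found in 4D\cite{ddRG}.

The magnetization at a free surface has its own exponent, $x_s$. In the chain $x_s=1/2$ is known exactly\cite{mccoy,bigpaper}. There the gap is linked to the end-spin magnetizations through free fermions and random walks\cite{bigpaper,juhasz22}. The exponents of the chain satisfy $x_s+\psi=1$, as do those found for chains with correlated disorder\cite{rieger99} or with stretched exponential interactions\cite{juhasz14}.

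For $D\ge2$ we know only of numerical results. Monthus and Garel\cite{monthus} obtained $x_s\approx1.2$ in 2D and $1.34$ in 3D from an approximate transfer recursion. Kov\'acs and Igl\'oi\cite{ki} applied the SDRG to slabs and found $x_s=1.60(2)$, $2.65(15)$ and $3.7(1)$ for $D=2$, $3$ and $4$. From these values and a random walk picture they conjectured that $x_s=D-1+p(D)$ in general, with $p(D)$ near $1/2$. To our knowledge no part of this conjecture has been derived, and no relation between $x_s$ and $\psi$ has been given beyond one dimension.

In this paper we prove finite-size inequalities which imply
\be
x_s\ge D-\psi
\label{main}
\ee
in all dimensions, both for the slabs of Ref.~\onlinecite{ki} and for free cubes. For the cubes we prove in addition that $\psi\le1$, so that $p(D)\ge1-\psi\ge0$. The mechanism is that each magnetized surface spin adds an amount of order one to $\ln(1/\epsilon)$ when the next layer is attached. A sample built layer by layer exposes $L^D$ spins at its surface, while the total available is only $L^\psi$.

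The classical antecedent of our method is the bound of Lebowitz and Pfister\cite{lp} on the derivative of the surface tension in terms of the squared magnetization. As in their work, we use duplicated variables\cite{ginibre,lebowitz}. The proof of $\psi\le1$ builds on the percolation approach of Aizenman, Klein and Newman\cite{akn}, with slow blocks in the role of their slow sites.

In Sec.~\ref{sec:method} we define the observables and relate the gap to the local magnetization on an arbitrary graph. The bounds on the exponents are derived in Sec.~\ref{sec:results}. They are compared with the numerical data in Sec.~\ref{sec:disc}.

\section{Energy gap and local magnetization}
\label{sec:method}

\subsection{Model and geometries}

We study the Hamiltonian
\be
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}X_iX_j-\sum_ih_iZ_i\;,
\ee
with $X_i=\sigma^x_i$, $Z_i=\sigma^z_i$ and $J_{ij},h_i>0$. In the RTIM on the cubic lattice the couplings and the fields are two independent families of independent, identically distributed variables. We write $h_i=\bar h\,h_i^0$, with $0<h_i^0\le1$ and control parameter $\theta=\ln\bar h$, and we assume that
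\be
\av{J^{-\alpha}}<\infty\quad\text{for some }\alpha>0\;.
\label{moment}
\ee
Here $\av{\dots}$ is the disorder average. This covers both distributions of Ref.~\onlinecite{ki}, in which $J$ is uniform on $(0,1)$ and $h^0$ is either uniform on $(0,1)$ (box-$h$) or equal to 1 (fixed-$h$). The critical point $\theta_c$, which we take to be finite, is the infimum of the $\theta$ at which the average spontaneous magnetization of the ground state vanishes.

Consider any finite connected graph. By the Perron--Frobenius theorem in the $Z$ basis, each sector of the parity $\prod_iZ_i$ has a unique lowest state, and its components in that sector are positive. We call these states $|0\rangle$ (even) and $|1\rangle$ (odd). The same theorem in the $X$ basis shows that $|0\rangle$ is the unique ground state and has no vanishing component in that basis. We set
\be
\epsilon=E_1-E_0\;,\quad\gamma=-\ln\epsilon\;,\quad m_i=\langle0|X_i|1\rangle>0\;.
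\ee
This matrix element is the usual local magnetization of a finite system\cite{bigpaper}. The imaginary-time correlation matrix is
\be
G_{ab}(t)=\langle0|X_ae^{-t({\cal H}-E_0)}X_b|0\rangle\;,\quad t\ge0\;.
\ee
It is symmetric, and it is positive definite because the vectors $X_a|0\rangle$ are linearly independent. The spectral decomposition gives
\be
G(t)\succeq mm^Te^{-\epsilon t}\;,\quad
\lim_{t\to\infty}e^{\epsilon t}G_{ab}(t)=m_am_b\;.
\label{spectral}
\ee
Between matrices, $\succeq$ denotes the order of quadratic forms, whereas $\ge$ is meant entry by entry.

We shall use the Griffiths inequalities in the following form\cite{ginibre,bg}. Time-ordered ground-state averages of products $A$, $B$ of operators $X_i(t)$ satisfy $\langle A\rangle\ge0$ and $\langle AB\rangle\ge\langle A\rangle\langle B\rangle$. They increase with the couplings and with positive longitudinal fields, and they decrease with the $h_i$. By Eq.~(\ref{spectral}) the gap therefore cannot grow when spins are added or transverse fields are lowered.

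We treat two geometries. The \textit{free cube} has $L^D$ sites and free boundaries. Here $m_s^2(L)$ denotes the mean of $m_j^2$ over one face, and $\psi\ge0$ is defined by the growth of the log-gap, $\av{\gamma_L}\sim L^\psi$.

The \textit{slab} has size $L\times N^{D-1}$ and is periodic in the last $D-1$ directions. Its first layer is fixed, and $m_s(L)$ is the magnetization of a given spin in the free layer $L$. We represent the fixed layer by a single spin with transverse field $h_0\to0$. Let $\Omega_\pm$ be the ground states of the other spins when this spin has the value $\pm1$. Degenerate perturbation theory gives
\be
m_i\to\langle\Omega_+|X_i|\Omega_+\rangle\;,\quad
\frac{\epsilon}{2h_0}\to\langle\Omega_+|\Omega_-\rangle>0\;.
\ee
Thus $m_i$ becomes the fixed-free magnetization studied in Ref.~\onlinecite{ki}, and differences of log-gaps have finite limits. In the slab we define $\psi$ by $\av{\gamma_{2L}-\gamma_L}\sim L^\psi$, where both slabs have the same $N$ and $N/L$ is held constant. Taking the difference removes the local contribution of the fixed layer.

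In both geometries we define $x_s$ by
\be
\av{m_s^2(L)}\sim L^{-x_s}\;.
\label{xs}
\ee
Throughout, $\sim$ allows for factors $L^{o(1)}$. In the SDRG $m_j$ is either 0 or 1, so that the first and second moments have the same exponent. For the box-$h$ slab we prove this in Sec.~\ref{sec:moments}.

\subsection{Response to a transverse field}

\textbf{Lemma 1.} \textit{For all sites $a,b,k$ and all $t\ge0$,}
\be
-h_k\frac{\partial G_{ab}(t)}{\partial h_k}\ge\frac12\int_0^tW(s)\,ds\;,
\label{diff}
\ee
\textit{where a dot denotes the time derivative and}
\[
W(s)=-\dot G_{ak}(t-s)G_{kb}(s)-G_{ak}(t-s)\dot G_{kb}(s)\;.
\]

\textit{Proof.} Take two independent copies of the system and mark the second by a prime. On each site use the basis
\[
e_{1,2}=\frac{|\!\uparrow\uparrow\rangle\pm|\!\downarrow\downarrow\rangle}{\sqrt2}\;,\quad
e_{3,4}=\frac{|\!\downarrow\uparrow\rangle\pm|\!\uparrow\downarrow\rangle}{\sqrt2}\;,
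\]
where the arrows give the eigenvalues of $Z$ and $Z'$. With $e_{\mu\nu}=|e_\mu\rangle\langle e_\nu|$ one finds
\begin{align*}
X^+\equiv X+X'&=2(e_{13}+e_{31})\;,\\
X^-\equiv X-X'&=2(e_{24}+e_{42})\;,\\
Z+Z'&=2(e_{12}+e_{21})\;,\\
Q\equiv Z'-Z&=2(e_{43}+e_{34})\;,\\
O\equiv QXX'&=2(e_{43}-e_{34})\;.
\end{align*}
We have $X_iX_j+X'_iX'_j=(X_i^+X_j^++X_i^-X_j^-)/2$, so $e^{-t({\cal H}+{\cal H}')}$ has nonnegative entries in the product basis. The vector $|0\rangle\otimes|0\rangle$ is nonnegative as well. Indeed, it is the normalized $t\to\infty$ limit of this operator applied to the product of the states $|\!\uparrow\uparrow\rangle=(e_1+e_2)/\sqrt2$.

Let $\dbl{\dots}$ be the time-ordered average in this vector. The entries of $Q$ are the moduli of those of $O$. Hence, for any product $\Pi$ of operators $X_i^\pm(t_i)$,
\be
\dbl{\Pi\,Q_k(s)}\ge\big|\dbl{\Pi\,O_k(s)}\big|\;.
\label{QO}
\ee

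First-order perturbation theory expresses $\partial G_{ab}/\partial h_k$ as the time integral of the connected correlation of $X_a(t)X_b(0)$ with $Z_k(s)$. In the doubled system this reads
\begin{multline}
-\frac{\partial G_{ab}(t)}{\partial h_k}=\frac14\int_{-\infty}^{\infty}\!ds\,
\Big\{\dbl{X_a^+(t)X_b^-(0)Q_k(s)}\\
+\dbl{X_a^-(t)X_b^+(0)Q_k(s)}\Big\}\;.
\label{duhamel}
\end{multline}
The integrand is nonnegative. We keep only $0<s<t$ and use Eq.~(\ref{QO}) there.

Write $O_k=X_kY_k'-Y_kX_k'$, where
\[
Y_k=Z_kX_k=-[{\cal H},X_k]/(2h_k)\;.
\]
The commutator gives
\begin{align}
\langle Y_k(s)X_b(0)\rangle&=-\dot G_{kb}(s)/(2h_k)\;,\label{YX}\\
\langle X_a(t)Y_k(s)\rangle&=\dot G_{ak}(t-s)/(2h_k)\;.\nonumber
\end{align}
By parity, the only terms that survive have $X_a$ and $X_b$ in different copies. They are
\[
\dbl{X_a(t)O_k(s)X'_b(0)}=-\dbl{X'_a(t)O_k(s)X_b(0)}=\frac{W(s)}{2h_k}\;.
\]
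Each of the two averages in Eq.~(\ref{duhamel}) is therefore at least $|W(s)|/h_k$. This proves Eq.~(\ref{diff}). $\square$

We next integrate this inequality over a finite change of the fields. The $m_i$ are not monotone along the way, since the lowest excitation can move to another part of the sample. We therefore follow the whole correlation matrix, which is monotone.

\textbf{Lemma 2.} \textit{Let $K(t)$, $t\ge0$, be a continuous family of symmetric positive definite matrices indexed by a set $S$ of sites. Suppose that on $S$}
\[
0\le K(t)\le G(t)\;,\quad K(t)\succeq vv^Te^{-\lambda t}\;,
\]
\textit{with $V=v^Tv>0$. If the fields on $S$ are multiplied by $e^{-U}$, $U>0$, the new gap satisfies}
\be
\epsilon(U)\le\lambda\,e^{-UV}\;.
\label{lemma2}
\ee

\textit{Proof.} For $0\le u\le U$ let $G^u$ and $\epsilon(u)$ refer to the factor $e^{-u}$, and restrict all matrices to $S$. The Griffiths inequalities give $G^u\ge K$ and $\epsilon(U)\le\epsilon(u)\le\lambda$. Fix $0<\omega<\epsilon(U)$ and put $A=K(0)$,
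\[
g(u)=\int_0^\infty\!e^{\omega t}G^u(t)\,dt\;,\quad
r_0=\int_0^\infty\!e^{\omega t}K(t)\,dt\;.
\]
The matrix $g(u)$ is finite and smooth on $[0,U]$. Integration by parts gives $-\int_0^\infty e^{\omega t}\dot G^u\,dt=G^u(0)+\omega g$. We multiply Eq.~(\ref{diff}) by $e^{\omega t}$, integrate over $t$, sum over $k\in S$ and use $G^u(0)\ge A$. The result is
\be
\frac{dg}{du}\ge{\cal F}(g)\equiv\frac12(Ag+gA)+\omega g^2\;,\quad g(0)\ge r_0\;.
\ee

On nonnegative matrices ${\cal F}$ is nonnegative and increasing entry by entry. The Picard iterates
\[
r_{n+1}(u)=r_0+\int_0^u{\cal F}(r_n(u'))\,du'
\]
therefore increase with $n$ and stay below $g(u)$. Consequently the Riccati equation $dr/du={\cal F}(r)$, $r(0)=r_0$, has a bounded solution on all of $[0,U]$. By substitution, this solution is
\[
r(u)=e^{uA/2}\left[r_0^{-1}-\omega B(u)\right]^{-1}e^{uA/2}\;,
\]
where $B(u)=\int_0^ue^{sA}ds$.

The symmetric matrix in the bracket is positive definite at $u=0$. It must remain so, because $r$ is bounded. With $B=B(U)$ this means that all eigenvalues of $\omega B^{1/2}r_0B^{1/2}$ are below 1. Since $r_0\succeq vv^T/(\lambda-\omega)$, we get
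\be
\omega\,v^TBv<\lambda-\omega\;.
\label{blowup}
\ee

Finally, $A\succeq vv^T$ and Jensen's inequality give
\[
v^Te^{sA}v\ge V\exp(s\,v^TAv/V)\ge Ve^{sV}\;.
\]
Thus $v^TBv\ge e^{UV}-1$, and Eq.~(\ref{blowup}) becomes $\omega e^{UV}<\lambda$. Letting $\omega\to\epsilon(U)$ proves Eq.~(\ref{lemma2}). $\square$

\subsection{Attaching a layer}

\textbf{Theorem 1.} \textit{Let a finite connected system $\Lambda$ be part of a finite connected system $\tilde\Lambda$ whose fields do not exceed $\bar h$. Suppose that each site $j$ of a set $S\subset\Lambda$ has a coupling $J_j$ to a site $\tilde\jmath\notin\Lambda$, and that the sites $\tilde\jmath$ are distinct. Then}
\be
\gamma(\tilde\Lambda)-\gamma(\Lambda)\ge\ln2\sum_{j\in S}\frac{J_j^2}{J_j^2+9\bar h^2}\,m_j^2\;,
\label{attach}
\ee
\textit{where the $m_j$ are those of the isolated system $\Lambda$.}

\textit{Proof.} In $\tilde\Lambda$, set the fields of all the sites $\tilde\jmath$ to $2\bar h$. An isolated pair of spins has $\langle X_1X_2\rangle=J/\sqrt{J^2+(h_1+h_2)^2}$. By monotonicity,
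\[
\langle X_{\tilde\jmath}X_j\rangle\ge c_j\equiv J_j\big/\sqrt{J_j^2+9\bar h^2}\;.
\]
Now write $X_{\tilde\jmath}(t)X_{\tilde k}(0)$ as the product of $X_{\tilde\jmath}(t)X_j(t)$, $X_j(t)X_k(0)$ and $X_k(0)X_{\tilde k}(0)$. The Griffiths inequalities give
\[
G_{\tilde\jmath\tilde k}(t)\ge K_{jk}(t)\equiv c_j\,G^{\Lambda}_{jk}(t)\,c_k\;.
\]

By Eq.~(\ref{spectral}), Lemma 2 applies to the set of the sites $\tilde\jmath$, with $v_j=c_jm_j$ and $\lambda=\epsilon(\Lambda)$. Taking $U=\ln2$ brings their fields down to $\bar h$ and the gap to at most $2^{-V}\epsilon(\Lambda)$. Lowering these fields further to their actual values cannot raise the gap. $\square$

When a layer is added to the RTIM, the new couplings $J_j$ are independent of the $m_j$. In the disorder average of Eq.~(\ref{attach}) the coefficient of $\av{m_j^2}$ is therefore
\be
\kappa=\ln2\,\av{\frac{J^2}{J^2+9\bar h^2}}>0\;.
\ee

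\section{Results}
\label{sec:results}

\subsection{Slab geometry}

\subsubsection{Surface magnetization}

\textbf{Theorem 2.} \textit{For every $D$, $N$, $\theta$ and $L\ge2$, the fixed-free slab satisfies}
\be
\av{m_s^2(2L)}\le\frac{\av{\gamma_{2L}-\gamma_L}}{\kappa\,L\,N^{D-1}}\;.
\label{slab}
\ee
\textit{In particular, its exponents obey $x_s\ge D-\psi$.}

\textit{Proof.} Apply Theorem 1 to the slabs of widths $l$ and $l+1$, with $S$ the free layer of the first. Let $h_0\to0$ and then average. This gives
\[
\av{\gamma_{l+1}-\gamma_l}\ge\kappa N^{D-1}\av{m_s^2(l)}\;.
\]
Fixing the second layer of a slab of width $l+1$ can only increase its magnetization, and it leaves a slab of width $l$. Hence $\av{m_s^2(l)}$ is nonincreasing in $l$. Summing over $L\le l<2L$ proves Eq.~(\ref{slab}). $\square$

\subsubsection{First and second moments}
\label{sec:moments}

The quantity calculated in Ref.~\onlinecite{ki} is $\av{m_s}$. For box-$h$ disorder the next lemma shows that it has the same exponent as in Eq.~(\ref{xs}), so that Theorem 2 applies to it directly.

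\textbf{Lemma 3.} \textit{In the box-$h$ slab, let $\mu=\av{m_s^2}\le1/2$. Then}
\be
\mu\le\av{m_s}\le2\mu\ln\frac{e}{2\mu}\;.
\label{moments}
\ee

\textit{Proof.} The first inequality holds because $0<m_s<1$. For the second, let $k$ be the surface site, $h=h_k$ and $m=\langle X_k\rangle$. The fixed layer acts on the others as a positive longitudinal field. This adds positive multiples of $X_i^+$ to $-{\cal H}-{\cal H}'$, so Eqs.~(\ref{QO}) and (\ref{YX}) remain valid. Since $\langle Y_k\rangle=0$, we have $\dbl{O_k(t)X^-_k(0)}=m\,\dot G_{kk}(t)/h$. As $G_{kk}$ decreases from 1 to $m^2$,
\[
-\frac{\partial m}{\partial h}=\int_0^\infty\!\dbl{Q_k(t)X_k^-(0)}\,dt\ge\frac{m(1-m^2)}{h}\;.
\]
Thus both $m$ and $hm/\sqrt{1-m^2}$ are nonincreasing in $h$, and $m\to1$ as $h\to0$.

Keep all other parameters fixed, and let $a\bar h$ be the largest $h\le\bar h$ for which $m^2\ge1/2$. For $a\bar h<h\le\bar h$ we then have $m\le a\bar h/h$. Averaged over $h$ alone, $m$ is at most $a\ln(e/a)$ and $m^2$ is at least $a/2$. The function $a\ln(e/a)$ is concave and increasing on $(0,1]$, and $\av{a}\le2\mu$. Jensen's inequality now gives Eq.~(\ref{moments}). $\square$

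\subsection{Free cube}

\subsubsection{Surface magnetization}

\textbf{Theorem 3.} \textit{For every $D$, $\theta$ and $L$, free cubes satisfy}
\be
\kappa\sum_{l=1}^{L}l^{D-1}\av{m_s^2(l)}\le\av{\gamma_{L+1}}+\ln(2\bar h)\;.
\label{cube}
\ee
\textit{For $D\ge2$ there is a constant $C$ such that, for all $\theta\ge\theta_c$ and all $L$,}
\be
\av{\gamma_L}\le CL\;.
\label{linear}
\ee
\textit{In particular, at the critical point}
\be
x_s\ge D-\psi\ge D-1\;.
\label{both}
\ee

To prove Eq.~(\ref{cube}), apply Theorem 1 to nested cubes of sides $l$ and $l+1$, with $S$ one of the covered faces. Sum over $l$, use $\gamma_1\ge-\ln(2\bar h)$, and average. The terms with $l\ge L/2$ alone contribute $L^{D-x_s+o(1)}$, which gives the first inequality in Eq.~(\ref{both}). Equations (\ref{cube}) and (\ref{linear}) themselves do not presuppose that the exponents exist.

It remains to prove Eq.~(\ref{linear}). We first show that a smaller gap would force long-range order.

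\subsubsection{A finite-size criterion for order}

\textbf{Lemma 4.} \textit{Let $D\ge2$. There are constants $\delta>0$ and $C_2$, uniform for $\bar h$ bounded above, with the following property. If for some $R\ge1$}
\be
{\rm Prob}(\gamma_R\ge C_2R)\ge1-\delta\;,
\label{criterion}
\ee
\textit{then the average spontaneous magnetization is positive.}

\textit{Proof.} We use the space-time random-cluster representation\cite{akn,bg}. The time line of each site is cut at rate $h_i$, and neighboring lines are joined by bridges at rate $2J_{ij}$. Each cluster carries a weight 2. We need three standard facts.

(a) Two-point functions are connection probabilities. The spontaneous magnetization of a site is the probability that a given point of its line lies in an unbounded cluster of the wired infinite-volume measure.

(b) Given the configuration outside a region, the configuration inside it stochastically dominates the free measure of that region. The free measure in turn dominates independent cuts of rate $2h_i$ and bridges of rate $J_{ij}$.

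(c) The Simon--Lieb inequality\cite{lieb} holds. If a set of points $y$ separates $a$ from $b$, then $\langle\sigma_a\sigma_b\rangle\le\sum_y\langle\sigma_a\sigma_y\rangle_{\rm in}\langle\sigma_y\sigma_b\rangle$. Here ``in'' is the free system on the side of $a$, separating set included. We apply this to a time slice of the Trotter lattice and pass to the limit.

A set of sites is \textit{crossed} during a time interval if the corresponding space-time region contains a path from its bottom to its top. Such a path also crosses every subinterval. We put $n=R^D$. The number $\delta$ is a small absolute constant, fixed in step 4.

\textit{Step 1: crossings merge.} Give each bond the length $\rho=4\bar h-\ln(1-e^{-J})$. Let ${\cal U}$ be the union of two adjacent cubes of side $R$. We call it \textit{well coupled} if any two of its sites are joined within it by a path of total length at most $C_1R$.

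Equation (\ref{moment}) implies $\av{e^{\alpha\rho}}<\infty$. Each pair of sites is joined by a fixed path with at most $(D+1)R$ bonds. By Markov's inequality, ${\cal U}$ fails to be well coupled with probability at most
\[
4n^2\,\av{e^{\alpha\rho}}^{(D+1)R}e^{-\alpha C_1R}\;.
\]
We choose $C_1$ so that this is at most $\delta$ for all $R$.

Suppose that ${\cal U}$ is well coupled. For integer $k$, let $\nu_k$ count the components of the configuration in ${\cal U}\times[0,k]$ that touch both bottom and top. Then $\nu_0=2n$, and $\nu_k$ is nonincreasing.

If $\nu_k\ge2$, pick two top sites in different such components, and a path of length at most $C_1R$ between them. Consider the event that during $[k,k+1]$ no line of this path is cut and each of its bonds carries a bridge. By (b) its conditional probability is at least $e^{-C_1R}$, and it implies $\nu_{k+1}<\nu_k$. The expected number of steps with $\nu_k\ge2$ is thus at most $2ne^{C_1R}$. Hence, for integer
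\[
T\ge t_0\equiv\left\lceil2ne^{C_1R}/\delta\right\rceil\;,
\]
we have $\nu_T\le1$ with probability at least $1-\delta$. This holds whatever the configuration outside ${\cal U}\times[0,T]$.

\textit{Step 2: a small gap gives a plateau.} For a cube ${\cal B}$ with gap $\epsilon$, take the free measure on ${\cal B}\times[0,\infty)$. Let $P(t)$ be the probability of a crossing during $[0,t]$. By (a) and (c),
\[
G_{ab}(t+s)\le P(t)\sum_{y\in{\cal B}}G_{yb}(s)\;.
\]
Let $s\to\infty$, use Eq.~(\ref{spectral}), and choose $a$ with the largest $m_a$. This gives
\be
P(t)\ge e^{-\epsilon t}/n\;.
\label{Pt}
\ee

Define
\[
M=\left\lceil\frac{en}{\delta}\right\rceil,\quad
t_j=(3M)^jt_0\;,\quad
j_*=\left\lceil\frac{\ln(en)}{\delta^2}\right\rceil.
\]
Since $\ln t_{j_*}=C_1R+O((1+\ln R)^2)$, we can choose $C_2$ with $t_{j_*}\le e^{C_2R}$ for all $R$. If $\gamma_R\ge C_2R$, Eq.~(\ref{Pt}) gives $P(t_{j_*})\ge1/(en)$. As $P$ is nonincreasing, at most $\delta j_*$ of the indices $0\le j<j_*$ can then have $P(t_{j+1})<e^{-\delta}P(t_j)$.

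Average over $j$ and over the disorder, and use Eq.~(\ref{criterion}). It follows that there is a \textit{nonrandom} time $t=t_j$ for which
\be
P(t)\ge1/(en)\;,\quad P(3Mt)\ge e^{-\delta}P(t)
\label{plateau}
\ee
hold with disorder probability at least $1-2\delta$.

\textit{Step 3: a plateau gives a likely crossing.} Assume Eq.~(\ref{plateau}). In the same measure, let $q_k$ be the probability of a crossing during $[kt,3Mt]$, for $0\le k\le M$. Such a crossing certainly exists if $[0,3Mt]$ is crossed. On the disjoint event that $[0,t]$ is not crossed, we apply (b) to the half-line $[t,\infty)$. The interval $[kt,(3M+1)t]$ is then crossed with conditional probability at least $q_{k-1}$. Therefore
\[
q_k\ge P(3Mt)+[1-P(t)]\,q_{k-1}\;.
\]
Iteration yields
\be
q_M\ge\frac{P(3Mt)}{P(t)}\left\{1-[1-P(t)]^M\right\}\ge1-2\delta\;.
\ee
With $T=Mt$, this is the probability of a crossing during $[T,3T]$.

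\textit{Step 4: percolation.} Take a planar array of disjoint adjacent cubes. Call a cube \textit{good} if it satisfies Eq.~(\ref{plateau}) and its unions with its four neighbors are well coupled. This has probability at least $1-6\delta$, and it depends only on the disorder in these five cubes. For small $\delta$ the good cubes therefore percolate\cite{lss}. Fix a disorder realization with an infinite self-avoiding path ${\cal B}_1,{\cal B}_2,\dots$ of good cubes, and put ${\cal U}_a={\cal B}_a\cup{\cal B}_{a+1}$.

In the infinite-volume measure, call the block $(a,k)$, with $a\ge1$ and $k\in\mathbb Z$, \textit{open} if both of the following hold:

(i) ${\cal B}_a$ is crossed during $[kT,(k+2)T]$;

(ii) ${\cal U}_a\times[kT,(k+1)T]$ has at most one crossing component.

The crossings of the blocks $(a,k)$, $(a+1,k)$ and $(a,k-1)$ all cross the region in (ii). Neighboring open blocks thus have their crossings in one cluster.

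By steps 1 and 3 and by (b), a block is closed with probability at most $3\delta$, given the configuration outside ${\cal U}_a\times[(k-1)T,\infty)$. Among any $r$ blocks, at least $r/6$ share the values of $a$ mod 2 and $k$ mod 3. Revealing these in order of increasing $k$ shows that all $r$ blocks are closed with probability at most $(3\delta)^{r/6}$.

If the block $(1,0)$ is not in an infinite open cluster, it is cut off from infinity by a chain of closed blocks, with diagonal steps allowed. In the half-plane there are at most $(2r+1)8^r$ such chains of $r$ blocks. For small $\delta$,
\[
\sum_{r\ge1}(2r+1)8^r(3\delta)^{r/6}<1\;.
\]
With positive probability, some point of ${\cal B}_1\times\{0\}$ then lies in an unbounded cluster. By (a), some site has positive spontaneous magnetization. Since the disorder distribution is translation invariant, the average magnetization is positive. $\square$

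\subsubsection{Tunneling exponent}

We now prove Eq.~(\ref{linear}). For $\theta_c<\theta\le\theta_c+1$ there is no spontaneous magnetization. Lemma 4 then gives ${\rm Prob}(\gamma_R<C_2R)>\delta$ for every $R$.

A cube of side $R=kL$ contains $k^D$ independent cubes of side $L$, and its log-gap is at least as large as each of theirs. Hence
\[
\delta<\left[1-{\rm Prob}(\gamma_L\ge C_2kL)\right]^{k^D}\;,
\]
which implies
\be
{\rm Prob}(\gamma_L\ge C_2kL)\le k^{-D}\ln(1/\delta)\;.
\ee
For $D\ge2$ the right side is summable over $k$, and we obtain
\[
\av{\gamma_L}\le C_2\left[1+\zeta(D)\ln(1/\delta)\right]L\;.
\]
In each sample $\gamma_L$ is continuous and nonincreasing in $\theta$. The bound therefore extends to all larger $\theta$ and, by monotone convergence, to $\theta=\theta_c$. This completes the proof of Theorem 3. $\square$

\section{Discussion}
\label{sec:disc}

We have shown that the surface magnetization of the RTIM is limited by the growth of its log-gap. The inequality $x_s\ge D-\psi$ is proved for slabs and for free cubes, with the exponents of the respective geometry. The bound $x_s\ge D-1$ is proved for free cubes. Neither proof assumes an IDFP or the validity of the SDRG.

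To compare with the numerical data we use two standard properties of an IDFP. The first is that the exponents do not depend on the geometry, which we have not proved. The second is that $\av{m_s}$ and $\av{m_s^2}$ have the same exponent, which we have proved only for the box-$h$ slab. The comparison is made in Table~\ref{table:1}.

\begin{table}[h]
\caption{The lower bound $D-\psi$ and published values of $x_s$. The 1D entries are exact\cite{fisher,mccoy,bigpaper}. For $D\ge2$, $\psi$ is taken from Refs.~\onlinecite{2dRG,ddRG}, the SDRG values of $x_s$ from Ref.~\onlinecite{ki}, and the transfer values from Ref.~\onlinecite{monthus}.\label{table:1}}
\begin{tabular}{|c|c|c|c|c|}\hline
 & $\psi$ & $D-\psi$ & $x_s$ (SDRG) & $x_s$ (transfer)\\ \hline
1D & 1/2 & 1/2 & 1/2 & \\ \hline
2D & 0.48(2) & 1.52(2) & 1.60(2) & 1.2\\ \hline
3D & 0.46(2) & 2.54(2) & 2.65(15) & 1.34\\ \hline
4D & 0.46(2) & 3.54(2) & 3.7(1) & \\ \hline
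\end{tabular}
\end{table}

The bound is attained in 1D. In 2D, 3D and 4D it lies 4--5\% below the SDRG estimates, so a single bulk exponent accounts for most of the value of $x_s$. In 3D it falls inside the error bar of the direct estimate. The transfer value in 3D violates even $x_s\ge D-1$, and the one in 2D would require $\psi\ge0.8$. Read in the other direction, Eq.~(\ref{main}) turns the 2D surface data into the independent constraint $\psi\ge0.40(2)$.

For the conjecture $x_s=D-1+p(D)$ of Ref.~\onlinecite{ki}, our results give the lower bound $p(D)\ge1-\psi\ge0$. Thus $x_s$ grows at least linearly with $D$, with the conjectured slope. This includes $D\ge5$, where no numerical estimate is known to us. We have no matching upper bound, so the exact value of $x_s$ remains open for $D\ge2$. We also have no comparably sharp bound for edges and corners.

The small excess of $x_s$ over $D-\psi$ has a natural interpretation in the SDRG, which we offer only as a heuristic. The gap responds to every site of the energy cluster, including the decimated sites inside its renormalized bonds. The magnetization counts only the active sites. The end spin of a chain cannot lie inside a bond, so the two counts agree there. For $D\ge2$ a renormalized bond can touch the surface, and we expect the inequality to be strict.

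The method also applies in the bulk. Lemma 2, with $S$ the whole sample, $K=G$, $v=m$ and $U\to0$, gives $\sum_im_i^2\le\partial\ln\epsilon/\partial\theta$. Under finite-size scaling this becomes $D-x\le\psi+1/\nu$, where $x$ is the bulk magnetization exponent and $\nu$ is the correlation length exponent. The right side is the value conjectured in Ref.~\onlinecite{ksj} for the dimension of the energy cluster. Since Theorem 1 holds on any graph, it can also be used for other lattices, tilted surfaces and aperiodic couplings.

\end{document}
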